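# How Many Reporters Does It Take to Make Honesty the Best Equilibrium?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study payments that elicit private observations of a hidden quality by comparing the reports of different agents. Such payments always have lying equilibria, so the natural goal is that honest reporting should pay every agent strictly more than any of them. Jurca and Faltings addressed this kind of collusion for two signals and pure strategies. Kong, Ligett and Schoenebeck allowed mixed strategies, but again for two signals.

We solve the problem for every finite set of signals, against all mixed and asymmetric equilibria, and determine exactly how many agents are needed. The only equilibria that tie with honesty are relabelings that preserve the prior, which no mechanism can detect. With three or more signals, two agents suffice. With two signals, three agents are necessary and sufficient if payments may depend on the reporter's identity, and six if they may not. Each agent answers one question and reports nothing but her signal.

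## 1. Introduction

Feedback forums and crowdsourcing platforms depend on reports that they cannot verify. Agents who experience the same product receive correlated signals, and Miller, Resnick, and Zeckhauser (2005) use this correlation to make honest reporting a Nash equilibrium. Their payments also have equilibria in which agents lie. If one of these pays more than honesty, the agents have a reason to agree on it in advance.

Jurca and Faltings (2009) show that four agents suffice to make honesty a Pareto-optimal equilibrium, provided that feedback is binary and strategies are pure. They leave mixed strategies and efficient designs for larger feedback sets to future work. Kong, Ligett, and Schoenebeck (2016) handle mixed strategies and ask for more: honesty should be *focal*, paying each agent strictly more than any other equilibrium. Their construction is for two signals of unequal probability.

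We give focal mechanisms for any number of signals and for every prior that meets two standard regularity conditions. The number of agents does not depend on the prior, and it is the smallest possible. Binary feedback turns out to be the hardest case. Anonymous payments need six agents there, so the four-agent result of Jurca and Faltings cannot be strengthened to make honesty focal among mixed equilibria.

The main idea is to make a report profitable only for an agent whose beliefs about the other reports are as sharp as they would be under honest play. Lying cannot sharpen the contrast between the two most dissimilar signals. If the two corresponding reports both occur in an equilibrium, they must therefore be used almost honestly, up to relabeling. They then serve as a reference for the other reports. Finally, each agent is rewarded when her peers use these reports.

Section 2 defines the model and Section 3 collects some general tools. Section 4 states the main theorem and treats each scenario. Related work and open questions follow, and the longer proofs are in the appendices.

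## 2. The Model

A product has an unknown type $\theta$ from a finite set, drawn from a commonly known prior. Given $\theta$, each of $N$ agents independently observes a signal from a set $Q$ of size $M$, with known probabilities $Pr[a|\theta]$. Let $P(a)$ be the probability of signal $a$, let $P(a,b)$ be the probability that two given agents observe $a$ and $b$, and let $P(b|a)=P(a,b)/P(a)$.

We call the prior *regular* if:

- $P(a,b)>0$ for all $a,b\in Q$;
- different signals induce different beliefs about $\theta$.

The second condition is necessary for strict incentives. The first cannot simply be dropped. If all agents always see the same signal, honest play is a mixture of constant equilibria and cannot pay more than all of them. For two possible signals, this is the only case that the first condition excludes.

It helps to view a signal as the vector $u_a=(Pr[a|\theta])_\theta$, with inner product $\langle u,v\rangle=E[u(\theta)v(\theta)]$. Then $P(a,b)=\langle u_a,u_b\rangle$, and regularity means that

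$$0<\cos(a,b):=\frac{P(a,b)}{|u_a||u_b|}<1\qquad(a\ne b).$$

**Example.** *A hotel is equally likely to be well or badly run. A stay is poor, fair or excellent with probabilities $(0.1,0.2,0.7)$ in the first case and $(0.6,0.3,0.1)$ in the second. The smallest cosine, about $0.30$, is between "poor" and "excellent". After a poor stay, a guest puts odds of $37:13$ on another stay being poor rather than excellent. After an excellent stay she puts odds of $50:13$ the other way. The product of these odds is $1/\cos^2$. No reporting strategy yields a larger product for any two reports and any two observers.*

Each agent submits one report from $Q$. A mechanism pays agent $i$ the amount $\tau_i(r_i,r_{-i})$, where $r_{-i}$ are her *reference reports*. It is *anonymous* if $\tau_i$ depends neither on $i$ nor on the order of $r_{-i}$. A strategy $\sigma_i(r|a)$ gives the probability of report $r$ after signal $a$. An agent *uses* a report if she submits it with positive probability. An equilibrium is any Bayesian Nash equilibrium, mixed or pure, symmetric or not. Payoffs are compared before signals are observed, and there are no side-payments.

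We identify a permutation of $Q$ with the profile in which all agents apply it to their signals. It is a *symmetry* if it preserves the joint distribution of the $N$ signals. Whenever honesty is an equilibrium, every symmetry is an equilibrium with the same payoffs.

**Definition.** A mechanism is *focal* if honest reporting is a strict equilibrium, and every equilibrium that is not a symmetry pays every agent strictly less than honest reporting does.

A positive affine change of the payments makes them non-negative and provides any desired margin for truth-telling. We therefore ignore both requirements.

## 3. From Incentive-Compatible to Focal Payments

We use three standard facts about finite games. The set of equilibria is compact. Limits of equilibria of converging games are equilibria of the limit game. A strict equilibrium has a neighborhood in which it is the only equilibrium of every nearby game.

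**Lemma 3.1.** *Suppose that a permutation $\pi$ is a strict equilibrium. Suppose also that every equilibrium either pays each agent less than $\pi$, or is a strict permutation equilibrium with the same payoffs as $\pi$. Then a focal mechanism exists, and it is anonymous if the given one is.*

PROOF. Rename the reports so that $\pi$ is the identity. Add $\delta\,Pr[r]$ to every payment, where $Pr[r]$ is the prior probability that the signal vector equals the report vector $r$. Under a permutation $\pi'$ this adds
$$\delta\sum_sPr[s]Pr[\pi's]\le\delta\sum_sPr[s]^2,$$
with equality only for symmetries. For small $\delta>0$, the facts above show that all remaining equilibria still pay less than honesty. □

For an anonymous mechanism we may take $\pi$ to be the best-paying strict permutation equilibrium. It is then enough to show that every other kind of equilibrium pays each agent less than some strict permutation equilibrium.

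A *bonus* is a function of the reference reports alone. Adding one does not change the equilibria.

**Lemma 3.2.** *Let $\Pi$ be a non-empty set of strict equilibria, and let $B_1,\dots,B_k$ be bonuses whose expectations equal $(b_1,\dots,b_k)$ throughout $\Pi$. Suppose that in every other equilibrium, each agent's vector of expected bonuses is lexicographically smaller. After adding a suitable linear combination of the bonuses, every other equilibrium pays each agent less than every member of $\Pi$.*

PROOF. Fix an agent and let $g_j=E[B_j]-b_j$. Let $\mathcal E_j$ be the compact set of equilibria outside $\Pi$ with $g_1=\dots=g_j=0$. If a continuous function $h$ is negative on $\mathcal E_j$, then $h+Cg_j$ is negative on $\mathcal E_{j-1}$ for all large $C$. Start from $\mathcal E_k=\varnothing$, with $h$ equal to the agent's payoff minus her lowest payoff on $\Pi$, and descend to $\mathcal E_0$. The same constants can be used for all agents. □

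The following obstruction is due to Jurca and Faltings (2005).

**Proposition 3.1.** *No mechanism is focal when $M=N=2$.*

PROOF. Since $P(1|1)>P(1|0)$, strict honesty forces $\tau_i(1,1)>\tau_i(0,1)$ and $\tau_i(0,0)>\tau_i(1,0)$. Both constant profiles are then equilibria, and one of them gives agent $i$ her largest payment. □

## 4. Focal Rewards

**Theorem 4.1.** *Let $M,N\ge2$.*

1. *Every regular prior on $M$ signals admits a focal mechanism for $N$ agents if and only if $(M,N)\ne(2,2)$.*
2. *Every such prior admits an anonymous focal mechanism if and only if $M\ge3$ or $N\ge6$.*

Table 1 shows where each case is proved.

| | $N=2$ | $N=3,4,5$ | $N\ge6$ |
|---|---|---|---|
| $M\ge4$ | Section 4.1 | Section 4.1 | Section 4.1 |
| $M=3$ | Section 4.2 | Section 4.1 | Section 4.1 |
| $M=2$ | Proposition 3.1 | Sections 4.3 and 4.5 | Section 4.4 |

Table 1: The scenarios of Theorem 4.1.

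### 4.1 Three or More Signals, Anonymous Payments

**Proposition 4.1.** *If $M\ge3$ and $(M,N)\ne(3,2)$, every regular prior admits an anonymous focal mechanism.*

#### 4.1.1 Ordering the signals.

Number the reports $0,\dots,M-1$, and let $\varphi_k$ be the fraction of reference reports equal to $k$. We use the following bonuses:

- for $N\ge3$, $B_1$ is the fraction of ordered pairs of reference reports equal to $(0,1)$; for $N=2$, $B_1=\varphi_1$;
- $B_k=\varphi_k$ for $2\le k\le M-2$;
- $B_{M-1}=\varphi_0$.

An ordering $a=(a_0,\dots,a_{M-1})$ of $Q$ defines the profile in which everyone reports $k$ on signal $a_k$. Let $b_k(a)$ be the expectation of $B_k$ in this profile. The *key* of $a$ consists of the block

$$-\cos(a_0,a_1),\quad P(a_0|a_0),\quad |u_{a_1}|/|u_{a_0}|,\quad b_1(a),$$

then the blocks

$$-\cos(a_0,a_k),\quad |u_{a_k}|/|u_{a_0}|,\quad b_k(a)\qquad(k=2,\dots,M-2),$$

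and finally $b_{M-1}(a)$. An initial segment $(a_0,\dots,a_m)$ determines the first $m$ blocks. An ordering or a segment is *optimal* if its key is lexicographically maximal.

Name the signals so that $(0,\dots,M-1)$ is optimal, and put $c_k=\cos(0,k)$ and $n_k=|u_k|/|u_0|$. Then $c_1$ is the smallest cosine between any two signals, and $c_1\le c_2\le\dots\le c_{M-1}$.

#### 4.1.2 The payments.

Let $\delta>0$ be small and $\varepsilon=\delta^{M-1}$. For $1\le k\le M-2$ define

$$T_k=\frac{c_k}{n_k}\varphi_k-\varphi_0,\qquad t_k=\varphi_0-\frac{\varphi_k}{c_kn_k},$$

and define

$$t_0=\varphi_0-P(0|0),\qquad T_0=t_1+\delta t_0+\sum_{k=2}^{M-2}\delta^kt_k .$$

The payments are

$$\tau(k,\cdot)=\varepsilon^{2k}(T_k+\varepsilon)\quad(0\le k\le M-2),\qquad \tau(M-1,\cdot)=0. \tag{1}$$

Roughly, a report $k\ge1$ pays only if it is frequent enough relative to report 0. Report 0 pays only if the others are not too frequent.

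Write $T_k(s)$ for the expectation of $T_k$ given an agent's signal $s$. For $N=2$, and hence $M\ge4$, we change two payments according to the value of $T_2(1)$ under honest play:

$$\begin{aligned}
&T_2(1)<0: &&\tau(2,\cdot)=T_2+\varepsilon, &&\tau(1,\cdot)=\varepsilon^2(T_1+\varepsilon);\\
&T_2(1)\ge0: &&\tau(2,\cdot)=T_2+\varepsilon\varphi_2-\varepsilon^2, &&\tau(1,\cdot)=\tau(2,\cdot)+\varepsilon^3(T_1+\varepsilon).
\end{aligned}\tag{2}$$

In every version, comparison with report $M-1$ or report 2 gives:

$$\text{if report } k\le M-2\text{ is a best response at signal } s,\text{ then } T_k(s)\ge-\varepsilon. \tag{3}$$

The next two lemmas hold for small $\delta$ and are proved in Appendix A.

**Lemma 4.1.** *Let $1\le m\le M-2$, and suppose that some agent has $T_k(a_k)\ge-\varepsilon$ for $k=0,\dots,m$. If $m\ge2$, suppose also that $(a_0,\dots,a_{m-1})$ is optimal and $a_m\notin\{a_1,\dots,a_{m-1}\}$. Then the $a_k$ are distinct, and their key agrees with the optimal key in all entries before $b_m$. Moreover, every other agent reports each $k\le m$ with probability $1-O(\delta)$ on $a_k$, and with probability $O(\delta)$ on any other signal.*

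**Lemma 4.2.** *If reports 0 and 1 are both used in an equilibrium, then some agent uses both.*

PROOF OF PROPOSITION 4.1. Let $\Pi$ be the set of optimal orderings. For $N=2$, keep only those whose value of $T_2(a_1)$ falls in the same case of (2) as that of honest play.

*The members of $\Pi$ are strict equilibria.* In such a profile, $T_k(a_k)=0$ for $k\le M-2$. For $k\ge1$, $T_k(s)$ has the sign of $c_k\cos(s,a_k)-\cos(s,a_0)$. This is negative at $a_0$ and at every $a_j$ with $j>k$. For $s\ne a_0$, the expectation of $t_1$ has the sign of $c_1\cos(s,a_0)-\cos(s,a_1)<0$, so $T_0(s)<0$. These negative values stay bounded away from zero as $\delta\to0$.

Hence, at $a_k$ with $k\le M-2$, report $k$ earns $\varepsilon^{2k+1}$ under (1). Earlier reports earn a negative amount, and later ones earn $O(\varepsilon^{2k+2})$. At $a_{M-1}$, only the last report avoids a loss. The same signs give strictness under (2). In its second case, $\tau(2,\cdot)$ has a positive expectation of order $\varepsilon$ at both $a_1$ and $a_2$, and the sign of $T_1+\varepsilon$ selects the correct report.

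Now fix an agent $i$ and an equilibrium in which her expected bonuses are lexicographically at least their values on $\Pi$. We show that this equilibrium belongs to $\Pi$.

*Some agent uses both 0 and 1.* For $N\ge3$ this follows from Lemma 4.2. For $N=2$, the other agent $j$ uses 1, and there are two cases.

- In the first case of (2), $j$ has $T_2<0$ where she uses 1, so $i$ uses 0. Then $j$ uses 0 as well, since otherwise $i$ would have $T_0\le-\delta P(0|0)<-\varepsilon$.
- In the second case, $i$ must use 2, since otherwise report 1 would give $j$ a loss. Where $i$ uses 2 she has $T_1\le-\varepsilon$, so $j$ uses 0.

*Reports 0 and 1.* Apply Lemma 4.1 to an agent who uses 0 at $a_0$ and 1 at $a_1$. All other agents then do the same, so the lemma applies to every agent. Its last conclusion determines $a_0$ and $a_1$ from the strategies of her peers. Hence each agent uses 0 only at $a_0$ and 1 only at $a_1$.

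The expectation of $i$'s first bonus is therefore at most $b_1(a)$. This is at most the optimal value, because the earlier entries of the key are optimal. Equality must hold, so $(a_0,a_1)$ is optimal and every $j\ne i$ reports 1 on $a_1$ with certainty.

*The other reports.* Let $2\le m\le M-2$. Suppose that $(a_0,\dots,a_{m-1})$ is optimal and that $i$'s first $m-1$ bonuses have their optimal values. Suppose also that every $j\ne i$ reports $k$ on $a_k$ with certainty for $1\le k<m$.

Since $E[B_m]>0$, some $j\ne i$ uses $m$ at a signal $a_m\notin\{a_1,\dots,a_{m-1}\}$. By Lemma 4.1 all agents use $m$ at $a_m$. Applied to each $j\ne i$, the lemma shows that she uses $m$ nowhere else. As before, equality must hold for $B_m$. Thus $(a_0,\dots,a_m)$ is optimal, and every $j\ne i$ reports $m$ on $a_m$ with certainty.

The last bonus likewise forces report 0 on $a_0$. All agents other than $i$ therefore play one optimal ordering $a$. For $N=2$ this ordering lies in $\Pi$, because $i$ uses 1 at $a_1$: with the wrong sign of $T_2(a_1)$, she would prefer report 2 or report $M-1$. Her unique best response is then $a$. Lemmas 3.2 and 3.1 complete the proof. □

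### 4.2 Three Signals, Two Agents

The two-agent payments (2) need four reports. With only three, we use a special property of $3\times3$ matrices. There are unique $q_a>0$ and $D_a$ such that

$$P(a,b)=q_aq_b\quad(a\ne b),\qquad P(a,a)=q_a^2+D_a .$$

By regularity, at most one $D_a$ is non-positive.

**Proposition 4.2.** *If $M=3$ and $N=2$, every regular prior admits an anonymous focal mechanism.*

If all $D_a\ge0$, we perturb a cyclic game in which each report is a bet against the next one. If some $D_a<0$, that signal lies between the other two, and we make its report optimal only on a thin set of beliefs. Appendix B gives both constructions and their proofs.

### 4.3 Two Signals, Personalized Payments

For $Q=\{0,1\}$, write $p=Pr[1|\theta]$. Let $x_i(\theta)$ be the probability that agent $i$ reports 1 given $\theta$. Since $p$ is not constant, $x_i$ determines her strategy. The *lying* profile is $x_i=1-p$ for all $i$.

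**Proposition 4.3.** *If $M=2$ and $N\ge3$, every regular prior admits a focal mechanism.*

PROOF. Choose $t_1>\dots>t_N$ in a subinterval of $(P(1|0),P(1|1))$ that contains neither $P(0|0)$ nor $P(0|1)$. Pay agent $i$ the amount $r_i(\varphi_1-t_i)$. Honesty is a strict equilibrium.

In any equilibrium, neither $i$ nor $j$ gains by adopting the other's strategy. Adding these two inequalities gives

$$\frac{E[(x_i-x_j)^2]}{N-1}+(t_i-t_j)E[x_i-x_j]\le0 .$$

For $i<j$ it follows that $E[x_i]\le E[x_j]$, with equality only if $x_i=x_j$. In that case the two agents face the same distribution of reference reports and have different thresholds. They cannot both be indifferent at the same signal, so their common strategy is pure.

Give agent $k$ the bonuses $B_1=r_i-r_j$ and $B_2=|r_i-r_j|$, where $i$ and $j$ are the first and last of the other agents. Then $E[B_1]\le0$, with equality only if all the others use one pure strategy. In that case $E[B_2]$ equals $2P(0,1)$ for honesty and for lying, and 0 for the constant strategies.

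If the others are honest, so is $k$. Suppose that they lie. If the thresholds are between $P(0|1)$ and $P(0|0)$, then $k$ lies too, and this equilibrium is strict. If the thresholds are above this interval, $k$ always reports 0, and then the others strictly prefer 0 as well, a contradiction. Thresholds below the interval are excluded in the same way.

Lemma 3.2 now applies. The payoffs of honesty and lying differ by $(2E[p]-1)(1-t_k)$, which has the same sign for all agents. Lemma 3.1 completes the proof. □

### 4.4 Two Signals, Anonymous Payments, Six or More Agents

**Proposition 4.4.** *If $M=2$ and $N\ge6$, every regular prior admits an anonymous focal mechanism.*

PROOF. A polynomial $g$ of degree at most $n$ corresponds to a unique symmetric function of $n$ binary reports: the one whose expectation is $g(x)$ when the reports are independent with mean $x$. Its values are the Bernstein coefficients of $g$.

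Let $\mathcal F$ be the open set of polynomials of degree at most $N-2$ whose Bernstein coefficients in degree $N-1$ are strictly increasing. Each $f\in\mathcal F$ has $f'>0$ on $[0,1]$. Pay reports 0 and 1 the functions of the reference reports that correspond to $-xf(x)$ and $(1-x)f(x)$. Every symmetric profile then pays zero, and the advantage of reporting 1 increases strictly with the number of positive reference reports.

*All equilibria are symmetric.* Given $\theta$, the advantages of agents $i$ and $j$ have the forms $A+Cx_j$ and $A+Cx_i$, with $C>0$. Neither gains by adopting the other's strategy, so $E[C(x_i-x_j)^2]\le0$.

Suppose that honesty is a strict equilibrium. If $x$ is not constant, the two signals have different expected advantages, so agents mix at no more than one signal. Every equilibrium that is not pure therefore has one of the forms

$$x=\beta,\qquad x=\beta q,\qquad x=1-\beta q\qquad(0<\beta<1,\ q\in\{p,1-p\}). \tag{4}$$

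Here $\beta$ is determined by

$$f(\beta)=0,\qquad E[qf(\beta q)]=0,\qquad E[qf(1-\beta q)]=0, \tag{5}$$

respectively. Appendix C proves the following lemma.

**Lemma 4.3.** *There are $f\in\mathcal F$, for which honesty is strict, and a polynomial $g$ of degree at most $N$, such that $E[g(x)]=1$ in every strict permutation equilibrium and $E[g(x)]=0$ in every other equilibrium.*

Add to each payment $\delta$ times the function of all $N$ reports that corresponds to $g$. For small $\delta$ the advantage is still increasing. All equilibria thus remain symmetric and pay exactly $\delta E[g(x)]$. The strict permutation equilibria pay $\delta$ and the others pay $o(\delta)$. Apply Lemma 3.1. □

### 4.5 Two Signals, Anonymous Payments, Fewer than Six Agents

**Proposition 4.5.** *There is a regular binary prior that admits no anonymous focal mechanism for any $N\le5$.*

The prior makes the signal a fair coin for the most likely type, and adds a few rare, informative types with a slight skew. If the payments encourage agreement near honest play, there are mixed equilibria close to honesty. Payments based on at most five reports cannot penalize all of these together with the other lying equilibria. Otherwise, we obtain a contradiction from asymmetric equilibria in which one or two agents submit a fixed report. The proof is in Appendix D.

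## 5. Related Work

The closest result is that of Kong, Ligett, and Schoenebeck (2016), from whom we take the term *focal*. They classify the equilibria of binary peer prediction and show that all are symmetric. Assuming $P(0)\ne P(1)$, they choose a scoring rule that favors honesty over the other informative equilibria. They handle the constant equilibria by penalizing unanimity, which works when honest agents are rarely unanimous. The first part of Section 4.4 extends their classification to nonlinear payments. The idea of shaping rewards with several reference reports comes from Jurca and Faltings (2009).

Other mechanisms obtain similar guarantees without knowing the prior, but collect more information. Prelec (2004) and Kong and Schoenebeck (2018) ask for a forecast in addition to the signal. The latter paper identifies permutation equilibria as unavoidable and, like ours, ranks equilibria through payments that leave incentives unchanged. Schoenebeck and Yu (2023) need only three agents, one of whom submits a forecast.

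A second approach asks each agent many similar questions (Dasgupta & Ghosh, 2013; Shnayder, Agarwal, Frongillo, & Parkes, 2016; Kong & Schoenebeck, 2019). Kong (2026) gives sharp bounds on the number of questions in that setting. We assume a known prior, but ask only one question and collect no forecasts.

Whitmeyer (2026) uses transfers to make truth-telling the unique equilibrium when types are independent and affect preferences over outcomes. Our signals affect only beliefs, so an equilibrium that ignores them always exists.

Two of our tools are classical. The bound on products of odds that underlies Lemma 4.1 is the projective-diameter bound for positive matrices (Birkhoff, 1957). Appendix C adapts the general position argument for hyperplane sections of curves. We prove the versions that we need.

## 6. Discussion and Future Work

Our results concern existence, and we have not minimized the budget. The mechanisms make some incentives very weak and some bonuses very large. Scaling them to a fixed margin can be expensive, and they rely on accurate knowledge of the prior. Mixed equilibria close to honesty may also pay almost as much as honesty. It would be useful to know how quickly these costs fall as agents are added.

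We consider colluders who choose an equilibrium before observing their signals. Side-payments, correlated strategies, and coalitions that face unconditionally honest reporters lie outside this model. For three or more signals, it also remains to decide which priors with some $P(a,b)=0$ admit focal mechanisms.

## 7. Conclusion

For every regular prior, signal reports on a single question suffice to make honesty the best equilibrium for every agent, up to symmetries of the prior. Table 2 gives the exact number of agents required. Any larger number also works.

| | Personalized payments | Anonymous payments |
|---|---|---|
| two signals | 3 | 6 |
| three or more signals | 2 | 2 |

Table 2: The least number of agents that suffices for all regular priors.

## Appendix A. Proofs of Lemmas 4.1 and 4.2

Throughout, $\gamma$ denotes positive constants that do not depend on $\delta$ or on the strategies. Let $\sigma$ be the average strategy of an agent's peers, and put

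$$e_s=\frac{u_s}{|u_s|},\quad w_s=\frac{|u_s|}{P(s)},\quad Z_k=\sum_r\frac{\sigma(k|r)u_r}{n_k},\quad z_k=\sum_r\frac{\sigma(k|r)|u_r|}{n_k}.$$

Given signal $s$, the expectation of $\varphi_k$ is $w_sn_k\langle e_s,Z_k\rangle$. Also $c_1z_k\le\langle e_s,Z_k\rangle\le z_k$.

PROOF OF LEMMA 4.1. Let $o_k=\sum_{r\ne a_k}\sigma(k|r)$ and $\Delta_k=o_k+1-\sigma(k|a_k)$. In this proof $t_k$ denotes the expectation at $a_0$, and $w=w_{a_0}$. For $k\ge1$ the hypothesis gives

$$z_k-\gamma o_k\ge\langle e_{a_k},Z_k\rangle\ge\langle e_{a_k},Z_0\rangle/c_k-O(\varepsilon). \tag{6}$$

Let $S_m=t_1+\delta t_0+\sum_{k=2}^m\delta^kt_k$. Since $T_0(a_0)\ge-\varepsilon$, we have $S_m\ge-O(\delta^{m+1})$. We prove the assertion about the key by induction, together with

$$S_m\le-\gamma\delta^m(\Delta_0+\dots+\Delta_m)+O(\varepsilon). \tag{7}$$

The two bounds on $S_m$ then give $\Delta_k=O(\delta)$. Each entry of a key takes finitely many values, so an entry within $O(\delta)$ of its optimal value equals that value.

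*The case $m=1$.* By (6),
$$z_1-z_0\ge\gamma\big(o_1+(\cos(a_0,a_1)-c_1)\sigma(0|a_0)\big)-O(\varepsilon).$$
Also $t_1\le w(z_0-\gamma o_0-z_1)$. Hence $t_1\le-\gamma R+O(\varepsilon)$, where
$$R=|z_1-z_0|+o_0+o_1+(\cos(a_0,a_1)-c_1)\sigma(0|a_0).$$
The lower bound on $S_1$ gives $R=O(\delta)$ and $t_0\ge-O(\delta)$. Now
$$t_0=\sigma(0|a_0)P(a_0|a_0)-P(0|0)+O(o_0).$$
So $\sigma(0|a_0)$ is bounded away from zero, and therefore $\cos(a_0,a_1)=c_1$. Optimality gives $P(a_0|a_0)\le P(0|0)$, so equality holds and $\sigma(0|a_0)=1-O(\delta)$.

Optimality next gives $|u_{a_1}|/n_1\le|u_{a_0}|$. Since $|z_1-z_0|\le R$, equality holds here too, and $\Delta_0+\Delta_1=O(R+1-\sigma(0|a_0))$. The bounds on $t_1$ and $t_0$ yield (7).

*The case $m\ge2$.* By induction, $\Delta:=\Delta_0+\dots+\Delta_{m-1}=O(\delta)$ and $Z_0=u_{a_0}+O(\Delta)$. Every signal outside $\{a_1,\dots,a_{m-1}\}$ has cosine at least $c_m$ with $a_0$. The signals inside this set contribute $O(\Delta)$ to $Z_m$. With $R=z_m-|u_{a_0}|$, these facts and (6) give

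$$t_m\le-wR+O(\Delta),\qquad R\ge\gamma\big(o_m+\cos(a_0,a_m)-c_m\big)-O(\Delta+\varepsilon).$$

Since $S_{m-1}\le O(\varepsilon)$, we have $t_m\ge-O(\delta)$. Thus $R$ and $o_m$ are $O(\delta)$, and $\cos(a_0,a_m)=c_m$. Optimality gives $|u_{a_m}|/n_m\le|u_{a_0}|$, and $R=O(\delta)$ forces equality.

It follows that $\Delta_m=O(|R|+\Delta+\varepsilon)$, and so $t_m\le-\gamma\Delta_m+O(\Delta+\varepsilon)$. Add $\delta^mt_m$ to $S_{m-1}$. The error $O(\delta^m\Delta)$ is absorbed by $-\gamma\delta^{m-1}\Delta$, which proves (7). □

PROOF OF LEMMA 4.2. Suppose that no agent uses both reports. For $k=0,1$ let
$$y_k=\frac1{N-1}\sum_{j=1}^N\sum_r\frac{\sigma_j(k|r)|u_r|}{n_k}.$$
An agent who uses 1 has $z_0=y_0$ and $z_1\le y_1$, so (3) gives $y_1\ge y_0-O(\varepsilon)$.

The agent who contributes most to $y_0$ has $z_0\le(1-1/N)y_0$ and $z_1=y_1$. At each of her signals, $t_1$ has expectation at most $-\gamma y_0+O(\varepsilon)$, and $t_0$ has expectation $O(y_0)-P(0|0)$. Hence she has $T_0\le-\delta P(0|0)+O(\delta^2)$ at every signal. This contradicts (3). □

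## Appendix B. Proof of Proposition 4.2

For a function $\xi$ of the reference report, $\xi(\sigma(s))$ denotes its expectation under $\sigma(\cdot|s)$.

### B.1 All $D_a$ are non-negative

Name the signals $0,1,2$, modulo 3, so that $D_1\ge D_2\ge D_0$. Then $D_1,D_2>0$, and $P$ is positive definite. If the other agent plays $\sigma$, then $P(s)$ times the expectation of $\xi$ at signal $s$ is

$$\xi[s]=q_s\bar\xi+D_s\,\xi(\sigma(s)),\qquad\text{where }\bar\xi=\sum_rq_r\,\xi(\sigma(r)). \tag{8}$$

Let $m_a(r)=\mathbf 1\{r=a\}/q_a$ and $n_a=\bar m_a$, so that $\sum q_an_a=\sum q_a$. For a large constant $C$ and small $\varepsilon$, put

$$\omega=1-\frac{P(1)}{q_1}m_0+C(m_2-m_0),\qquad \chi=m_0-m_2+\varepsilon^3-\varepsilon\omega,$$

$$\tau(0,\cdot)=0,\qquad\tau(1,\cdot)=m_1-m_2-\varepsilon^2,\qquad\tau(2,\cdot)=\tau(1,\cdot)-\chi .$$

Note that $\chi(1)<0$ and $\chi(2)<0$.

Under honest play, $\omega[1]=0$ and $\omega[2]>0$. If $D_0=0$, then also $\omega[0]=-q_0D_1/q_1<0$. Honesty is therefore strict, with margins of order $\varepsilon^2,\varepsilon^3,\varepsilon$ at signals $0,1,2$.

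Let $\Pi$ be the set of permutations $\pi$ that preserve $q$ and satisfy $D_{\pi^{-1}(1)}=D_1$ and $D_{\pi^{-1}(2)}>0$. For large $C$, the same computation applies to every member of $\Pi$.

Consider a convergent sequence of equilibria, as $\varepsilon\to0$, that pay agent 1 at least as much as the best member of $\Pi$. Her limit payoff is at least $D_1/q_1$. By Lemma 3.1, it suffices to show that these equilibria eventually belong to $\Pi$.

*The limit is symmetric.* In the limit game, report $a$ pays $m_1-m_{a+1}$. Let $R(a,b)$ be the probability of the report pair $(a,b)$, divided by $q_aq_b$. The incentives of the two agents give
$$R(a,a+1)\le R(a,a-1),\qquad R(a+1,a)\le R(a-1,a).$$
The two sides of these six inequalities have the same sum, so all six are equalities. Whenever $a$ is used at $s$, we thus have $m_{a+1}[s]=m_{a-1}[s]\le m_a[s]$.

Each agent therefore also maximizes $m_a[s]$. Let $x_a^i=\sum_s\sigma_i(a|s)u_s$. Comparing each agent's strategy with the other's and adding gives $\sum_a|x_a^1-x_a^2|^2/q_a\le0$. The two strategies coincide.

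*The limit is in $\Pi$.* Call $s$ *decided* if the three numbers $m_a[s]$ are not all equal in the limit. A decided signal has a unique report $a$, and then $n_{a+1}=n_{a-1}$ by (8). Only decided signals with report 1 earn a positive payoff. Such a signal $s$ therefore exists, and $n_0=n_2$.

Before the limit, agent 2 does not use 0 at $s$, so $\chi(\sigma_2(s))<0$. Agent 1 uses 1 at $s$, so $\chi[s]\ge0$. Hence, for agent 2's strategy before the limit,

$$\bar\chi\ge0,\quad\text{strictly if }D_s>0. \tag{9}$$

Suppose that $n_1\ne n_2$ in the limit. Then all decided signals report 1. By (8), each undecided signal $r$ has $D_r>0$, and $(m_1-m_2)(\sigma(r))$ has the sign of $n_2-n_1$.

- If $n_1<n_2$, then $(m_1-m_2)(\sigma(r))>0$ at every signal. This gives $n_1>n_2$, a contradiction.
- If $n_1>n_2$, every undecided signal $r$ uses 2. Before the limit this implies $\chi[r]\le0$, so $\chi(\sigma_2(r))\le0$ by (8) and (9). Summing over all signals gives $\bar\chi<0$, a contradiction.

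Thus $n_0=n_1=n_2=1$. Every signal with $D_r>0$ is now either decided or reports according to $q/\sum q_a$.

If $D_0>0$, the equations $n_a=1$ require the decided signals to use all three reports. The limit is then a permutation that preserves $q$.

If $D_0=0$, signal 0 is undecided, so (9) is strict and signal 0 does not use report 2. One of the signals 1 and 2 reports 1. The equation $n_2=1$ forces the other to report 2 with certainty and to have weight $q_2$. The equation $n_1=1$ then forces signal 0 to report 0.

In both cases the limit payoff is $D_{\pi^{-1}(1)}/q_1$, so the limit lies in $\Pi$. After renaming the signals, we may assume that it is honest play.

*The equilibria eventually equal their limit.* Near honesty, the only possible misreports are $1\to2$, $2\to0$, $0\to1$ and, if $D_0=0$, $0\to2$. Let $\Delta$ be the sum of agent 2's misreporting probabilities, and write $\sigma=\sigma_2$. Agent 1 uses 0 at signal 0 and 1 at signal 1, so

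$$n_1-n_2\le O(\varepsilon^2),\qquad n_2-n_0\le O(\varepsilon^3+\varepsilon\Delta). \tag{10}$$

Honesty is a best response for agent 1. Her payoff exceeds the honest payoff by

$$q_1(n_1-n_2)+q_2(n_1-n_0)-D_1\Big(\frac1{q_1}+\frac1{q_2}\Big)\sigma(2|1)-\frac{D_2}{q_0}\sigma(0|2)+O(\varepsilon\Delta). \tag{11}$$

Each of the first four terms is at most $O(\varepsilon^2+\varepsilon\Delta)$. Since (11) is non-negative, each has this bound in absolute value. The two misreports from signal 0 are then bounded through $n_0$, and we obtain $\Delta=O(\varepsilon^2)$.

Agent 1 is therefore honest at signal 2. Each of her remaining misreports increases $n_2-n_0$ for her own strategy. The second inequality of (10), with the agents exchanged, bounds these misreports by $O(\varepsilon^3)$.

Agent 2 is then honest at signals 0 and 2. If $\sigma(2|1)>0$, expression (11) is negative. So agent 2 is honest, and hence so is agent 1.

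### B.2 Some $D_a$ is negative

Call this signal $f$ and the others $h,l$. Choose the names so that $P(f|h)\le P(f|l)$, with $P(h)\le P(l)$ in case of equality. In the order $h,f,l$, all $2\times2$ minors of $P$ are positive. This has two consequences.

- **(M)** The ratio of any two columns of $P$ is strictly monotone along $h,f,l$.
- **(S)** If $Pc\ne0$ has weakly alternating signs, then $\det P>0$ and $c$ has the same alternating pattern strictly. Indeed, the adjugate of $P$ has a strict checkerboard pattern, and $\det P\ge0$.

Since $P(f|f)\ge P(f)$, the signal $h$ minimizes $P(f|s)$. If $\det P>0$, then $u_f$ is not constant, and $f$ is not a minimizer. Put $p^*=P(h|f)$, so that $p^*\le P(h)$.

Define $\psi(f)=1$, $\psi(h)=-\lambda$ and $\psi(l)=-\alpha$, where $\lambda P(f,h)+\alpha P(f,l)=P(f,f)$. Below, $(g,g')$ denotes either $(h,l)$ or $(l,h)$. By (M), we can take $\lambda>0$ so small that $\alpha>0$ and

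$$\frac{\lambda P(s,g)+\alpha P(s,g')}{P(s,f)}\ \text{ increases strictly along }s=g,f,g'. \tag{12}$$

The payments are
$$\tau(l,r)=0,\qquad\tau(h,r)=2\psi(r),\qquad\tau(f,r)=\psi(r)+\varepsilon\big(p^*+\varepsilon-\mathbf 1\{r=h\}\big).$$
Let $\Pi$ contain honesty, together with the exchange of $h$ and $l$ if $P(f|h)=P(f|l)$ and $P(h)=P(l)$. By (12), its members are strict equilibria.

Put $\beta_i(s)=\psi(\sigma_i(s))$ and $v_i=P\beta_i$. Every limit of equilibria as $\varepsilon\to0$ lies in the compact set $\mathcal L$ of profiles with two properties:

1. an agent reports $h$ where the other's $v$ is positive, and $l$ where it is negative;
2. she uses $f$ only where she assigns probability at most $p^*$ to the reference report $h$.

Let $\mu$ be the probability that agent 2 reports $h$.

*Claim. A profile in $\mathcal L$ has $\mu\le P(h)$. If $\mu=P(h)$ and $v_2$ has a positive entry, the profile is in $\Pi$.*

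Assume that $\mu>P(h)$, or that $\mu=P(h)$ and $v_2$ has a positive entry. Agent 2 uses $h$, so $v_1$ is not everywhere negative. Hence agent 1 uses $f$, and $\mu<1$. Put $c(s)=\sigma_2(h|s)-\mu$. Wherever agent 1 uses $f$, we have $v_2=0$ and $Pc\le0$, the latter strictly if $\mu>P(h)$.

We first show that agent 1 uses report $f$ at signal $f$. There are two alternatives to exclude.

- She uses it only at $g$. By (M), $v_1(s)/P(s,g)$ decreases strictly along $g,f,g'$. So $\sigma_2(h|\cdot)$ is non-increasing and not constant. Since $P(g|s)$ also decreases strictly, $(Pc)(g)>0$, a contradiction.
- She uses it exactly at $h$ and $l$. The entries of $Pc$ sum to zero, so $Pc$ has the weak pattern $(-,+,-)$. Either $Pc\ne0$ or $v_2$ has the pattern $(0,+,0)$, so $\det P>0$. By (S), $c$ has the weak pattern $(-,+,-)$, and by property 1 so does $v_1$. Then (S) gives $\beta_1(f)\ge0$, a contradiction.

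Property 2 at signal $f$ now reads
$$\sum_s\sigma_2(h|s)P(s)P(f|s)\le P(h)P(f|h).$$
Hence $\mu=P(h)$, and agent 2 uses $h$ only at minimizers of $P(f|s)$. Also $v_2(f)=0$, and $v_2(g)>0$ for some $g$.

Suppose that $v_2(g')\ge0$. By (S), $\det P>0$ and agent 2 uses $f$ at both $h$ and $l$, so $v_1(h)=v_1(l)=0$. Since $\beta_1(g)=-\lambda<0$, (S) gives $v_1(f)>0$. Agent 2 then reports $h$ at $f$, which is not a minimizer. Thus $v_2(g')<0$, and agent 1 reports $h$ at $g$ and $l$ at $g'$.

By (12), $v_1(s)/P(s,f)$ decreases strictly along $g,f,g'$. So agent 2 uses $f$ at exactly one signal.

- That signal is not $g'$, since $v_2(s)/P(s,g')$ would then be increasing.
- It is not $g$. Agent 2 would then use $h$ only at $g$, with probability below one, so $P(g)>P(h)$. Property 2 would give $p^*\ge P(g|g)\ge P(g)>P(h)$.

So it is $f$, and agent 2 also reports $h$ at $g$ and $l$ at $g'$. Then $g$ is a minimizer with $P(g)\le P(h)$, and our naming rule gives $P(g)=P(h)$. It follows that $P(f,g)=P(f,h)$ and $P(f,g')=P(f,l)$. Finally, $v_1(f)=v_2(f)=0$ gives $\beta_1(f)=\beta_2(f)=1$. This proves the claim.

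The claim also shows that the members of $\Pi$ are isolated in $\mathcal L$. On the compact set $\mathcal L\setminus\Pi$, either $\mu<P(h)$, or $\mu=P(h)$ and agent 1's limit payoff $2\sum_s\max(v_2(s),0)$ is zero. Her honest limit payoff is positive.

As in Lemma 3.2, add a large multiple of the bonus $\mathbf 1\{r=h\}$. Her limit payoff on $\mathcal L\setminus\Pi$ is then uniformly below the honest one. For small $\varepsilon$, only equilibria near $\Pi$ remain to be considered.

Near a member of $\Pi$, agents can mix only at signal $f$, and both use $f$ there. So $v_i(f)\le0$, with equality only if agent $i$ does not mix. Report $h$ is not a best response at $f$: it loses to $l$ if the other agent mixes, and to $f$ if she does not. If agent 2 mixes $f$ with $l$, this lowers $v_2$ everywhere and leaves her reports of $h$ unchanged. Agent 1 then earns less than in the member of $\Pi$. If agent 2 does not mix, neither does agent 1. Lemma 3.1 applies. □

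## Appendix C. Proof of Lemma 4.3

*Reducing the list (4).* If $p$ and $1-p$ have equal moments up to degree $N-1$, start from any $f\in\mathcal F$ for which honesty is strict. Lying is then strict as well. On polynomials of degree at most $N-1$, the two choices of $q$ give the same expectations.

Otherwise, the functionals $E[pf(p)]/E[p]$ and $E[(1-p)f(1-p)]/E[1-p]$ differ. Indeed, equality for $f=1-x$ gives $E[p]=1/2$, and equality for all $f$ then gives equal moments. After exchanging the names of the signals if necessary, the first functional is larger at some $f\in\mathcal F$. Subtract from $f$ a constant slightly below this larger value. Honesty becomes strict, and $E[(1-p)f(1-p)]<0$. This excludes both lying and the form $x=\beta(1-p)$.

Restrict $f$ to an open set on which these properties hold and the same forms in (4) occur. Write each equation (5) as $\langle C_k(\beta),f\rangle=0$. Here $C_k$ is a polynomial curve that spans the dual space, which has dimension $N-1\ge5$. The root $\beta_k(f)$ is simple, so its differential is a non-zero multiple of $C_k(\beta_k)$.

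Shrink the open set so that any two of the vectors $C_k(\beta_k)$ are always proportional or never proportional. Suppose that two are proportional, and let $g$ have degree at most $N-1$, with $g(0)=g(1)=0$. We claim that $E[g(x)]$ vanishes for one of the two equilibria exactly when it vanishes for the other.

If both forms are among $\beta$ and $\beta q$, apply the functionals to $g/x$. If both are among $\beta$ and $1-\beta q$, apply them to $g/(1-x)$. In the remaining case, normalize the functionals to probability measures with common mean $\mu$. Their variances are $c\mu^2$ and $c'(1-\mu)^2$ for constants $c,c'$. Since $\mu$ varies with $f$, we get $c=c'=0$. Both are then evaluation at the root of $f$, and we compare each with the form $x=\beta$.

Keep one representative of each proportionality class, and let their number be $r\le4$. Put $D=N$ if $r=4$, and $D=N-1$ otherwise. Then $D+1\ge r+3$. The value $r=4$ occurs only when lying has been excluded and no form has been discarded.

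*The roots $\beta_1,\dots,\beta_r$ vary independently on some open set.* If not, we can renumber and shrink so that $C_1,\dots,C_j$ are independent and a further vector satisfies $C_0=\sum_{k\le j}\lambda_kC_k$ throughout. Here $2\le j\le3$ and $\lambda_1\lambda_2\ne0$.

The roots $\beta_1,\dots,\beta_j$ form part of a coordinate system. Differentiating in the first two coordinates gives, modulo the span of $C_1,\dots,C_j$,
$$(\partial_1\beta_0)C_0'=\lambda_1C_1',\qquad(\partial_2\beta_0)C_0'=\lambda_2C_2'.$$
So the at most five vectors $C_1,\dots,C_j,C_1',C_2'$ are dependent on an open set of parameters, and hence for all parameters.

This is impossible. A curve that spans a space of dimension at least two is independent of its derivative at some point. Choose $\beta_1$ in this way, then choose $\beta_2$ in this way in the quotient by $C_1,C_1'$. If $j=3$, choose $C_3$ outside the span of these four vectors.

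*Choosing $g$.* On polynomials of degree at most $D$, the functionals $g(0)$, $g(1)$ and $E[g(p)]$ are independent, because $E[p(1-p)]>0$. For each form in (4), the functionals $E[g(x)]$ span the whole dual space as $\beta$ varies, because all moments of $q$ are positive.

We can therefore choose the $\beta_k$ one at a time so that all $r+3$ functionals are independent. Independence then holds outside the zero set of a non-zero polynomial, and so at $(\beta_1(f),\dots,\beta_r(f))$ for some $f$ in our open set. Choose $g$ with $E[g(p)]=1$ on which the other $r+2$ functionals vanish. □

## Appendix D. Proof of Proposition 4.5

### D.1 The prior and some notation

Let $Y=2Pr[1|\theta]-1$, $\kappa=7/20$ and $\varepsilon=\eta^4$. For small $\eta>0$, choose a prior with

$$EY=0,\quad EY^2=\varepsilon,\quad EY^3=\eta^2\varepsilon,\quad EY^4=\kappa\varepsilon,\quad EY^5=(\eta^2-\eta^3)\varepsilon .$$

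To construct it, take $0<a_1<a_2<a_3<1$ with $a_1^2<\kappa<a_3^2$. Give the points $\pm a_k$ symmetric positive weights of order $\varepsilon$ that produce the even moments. Antisymmetric corrections of order $\eta^2\varepsilon$ produce the odd moments, by a Vandermonde system. Put the remaining weight at 0. This prior is regular, and for $N\ge3$ its only symmetry is the identity.

By Proposition 3.1 we may assume that $K=N-1\in\{2,3,4\}$. Suppose that anonymous focal mechanisms exist along a sequence $\eta\to0$. Let $\tau(r,n)$ be the payment for report $r$ when $n$ reference reports are positive. Subtract a constant so that honesty pays zero. *Every other equilibrium then pays every agent a negative amount.*

Put $d_n=\tau(1,n)-\tau(0,n)$. Let $V^r(y)$ be the expected payment for report $r$ when the reference reports are independently positive with probability $(1+y)/2$. Define

$$f=V^1-V^0,\qquad U=\tfrac12(V^0+V^1)+\tfrac12yf,$$

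and write $f_k,U_k$ for the coefficients of $y^k$. A symmetric profile transforms $Y$ into an affine function $Y'$ and pays $E[U(Y')]$. We also use

$$\psi_r(z)=\sum_n\binom Kn\tau(r,n)z^n,\qquad\chi_r(w)=w^K\psi_r(1/w),$$

with $F=\psi_1-\psi_0$ and $\Phi=\chi_1-\chi_0$. The point $y=0$ corresponds to $z=w=1$.

Call $n$ *covered* if $\tau(0,n)<0$ and $\tau(1,n)<0$. Equilibria that ignore the signals give two rules.

- **(C)** If $d_{n-1}\ge0\ge d_n$, then $n-1$ and $n$ are covered, because the profile in which exactly $n$ agents report 1 is an equilibrium. Similarly, $d_0\le0$ covers 0 and $d_K\ge0$ covers $K$.
- **(E)** Let $j\in\{1,2\}$, $z\ge0$ and $F^{(j-1)}(z)\ge0$. Suppose that $F^{(j)}(z)=0$, or that $z=0$ and $F^{(j)}(0)\le0$. It is then an equilibrium for $j$ agents to report 1 and for the rest to report 1 with odds $z$. Hence $\psi_r^{(j-1)}(z)<0$ and $\psi_r^{(j)}(z)<0$ for both $r$. The same holds for $\Phi$ and $\chi_r$.

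A hat denotes division by $\max|d_n|$. We pass to subsequences so that bounded quantities converge and the signs of the $d_n$ are constant. Strict honesty says that

$$e_+:=E[(1+Y)\hat f(Y)]>0>E[(1-Y)\hat f(Y)]=:e_- .$$

Since $e_+-e_-=2\varepsilon(\hat f_1+\kappa\hat f_3+O(\eta^2))$, the numbers $e_\pm$ and $\hat f_0$ are $O(\varepsilon)$. In the limit,

$$\hat f_1+\kappa\hat f_3\ge0,\qquad \hat f_1=2^{1-K}\sum_n\binom Kn(n-c)\hat d_n\quad\text{for every }c. \tag{13}$$

*Reflection* exchanges 0 and 1 in both signals and reports. It replaces $f(y)$ by $-f(-y)$ and $d_n$ by $-d_{K-n}$. We use it only in steps that do not depend on the signs of the odd moments.

### D.2 The case $\lim\hat f_1>0$

*Step 1: equilibria near the center.* The polynomial $f$ has a root $t=O(\varepsilon)$, and $Y'=t$ is an equilibrium. So $U\ne0$, and we scale the payments to make $\max|U_k|=1$.

Consider $Y'=Y-h(1+Y)$, in which signal 1 is misreported with probability $h$. Near $h=0$, the advantages of both signals decrease at rate $\hat f_1+O(\varepsilon+h)$. There is thus an equilibrium with $h=e_+/\hat f_1+O(\varepsilon^2)$ and $h>0$. Likewise, $Y'=Y+h'(1-Y)$ is an equilibrium with $h'=-e_-/\hat f_1+O(\varepsilon^2)$ and $h'>0$.

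Put $\rho=(e_+-e_-)/(2\varepsilon\hat f_1)$. Expanding the two negative payoffs gives

$$-E[U'(Y)]-E[YU'(Y)]+hU_2\le O(\varepsilon^2),\qquad E[U'(Y)]-E[YU'(Y)]+h'U_2\le O(\varepsilon^2).$$

Hence $U_1=O(\varepsilon)$. Also $U_0=O(\varepsilon)$, since $E[U(Y)]=0$. The inequality $U(t)<E[U(Y)]$ and the sum of the two displayed inequalities give, respectively,

$$U_2+\kappa U_4+\eta^2(U_3+U_5)\ge-O(\eta^3), \tag{14}$$

$$(2-\rho)U_2+4\kappa U_4+\eta^2(3U_3+5U_5)\ge-O(\eta^3). \tag{15}$$

*Step 2: $d_{K-1}$ and $d_K$ are not both negative.* Suppose that they are. By (13), some negative $d_n$ precedes a positive one, so $K\ge3$. The limit of $\hat\Phi$ is positive just below 1. The first positive zero $w$ of $\Phi'$ therefore stays below a constant less than 1, and $\Phi(w)<d_K<0$. By (E), $\chi_r(w)<0$ and $\chi_r'(w)<0$.

If $d_2<0$, then $d_0<0<d_1$, and $0,1,2$ are covered. Both $\chi_r$ are then concave on $[0,\infty)$. Rescale temporarily so that $\max|\tau|=1$. In the limit, $U(0)=f(0)=0$, so $\chi_r(1)=0$. Together with $\chi_r(w),\chi_r'(w)\le0$, this forces both limits $\chi_r$ to vanish identically, a contradiction.

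So $K=4$ and $d_2\ge0$, and the indices 2 and 3 are covered. Index 0 is covered too, because $d_0>0$ would imply $d_1<0$. In the limit,
$$\hat\Phi'(1/2)=2\hat f_1-\hat d_3-\tfrac32\hat d_4>0,$$
so $w\le1/2$. Put $a=\tau(0,4)$, and define the non-negative numbers

$$b=-d_4,\quad R=-4\tau(1,3),\quad S=-6\tau(1,2)-4\tau(0,3),\quad T=-\tau(0,0).$$

Consider the polynomial $X(v)=\chi_1(v)+v\chi_0(v)=(1+v)^5U\big(\tfrac{1-v}{1+v}\big)$. Up to $O(\varepsilon)$ in its coefficients, it equals $(1-v)^2\sum_{k=0}^3g_kv^k$, where

$$g_0=a-b,\quad g_1=3a-2b-R,\quad g_2=5a-3b-2R-S,\quad g_3=-T .$$

To the same accuracy, $g_0+g_3=2U_2+2U_4$ and $g_1+g_2=6U_2-2U_4$. So (14) gives

$$(9-5\kappa)a-(6-2\kappa)b-(1-\kappa)(3R+S)-(1+3\kappa)T\ge-o(1). \tag{16}$$

On the other hand, $X(w)=(1+w)\chi_0(w)+\Phi(w)<-b$. Using $(1-w)^{-2}\ge1+2w+3w^2$, we obtain
$$a(1+3w+5w^2)\le R(w+2w^2)+Sw^2+Tw^3+o(1).$$
After division by $1+3w+5w^2$, the three coefficients on the right increase with $w$. Hence
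$$a\le\tfrac4{15}R+\tfrac1{15}S+\tfrac1{30}T+o(1).$$
Substitute this bound into (16). For $\kappa=7/20$, the coefficients of $b,R,S,T$ are all negative; that of $R$ is $29/15-39/20$. These four numbers therefore tend to zero, and then so does $a$. Hence $U\to0$, a contradiction.

By reflection, $d_0$ and $d_1$ are not both positive. Rule (C) now covers 0 and $K$. Therefore

$$U_2+U_4+|U_3+U_5|\le O(\varepsilon),\qquad U_2+U_4\le f_1+f_3+O(\varepsilon), \tag{17}$$

where the second inequality follows from $U(1)<d_K$ and $U(-1)<-d_0$.

*Step 3: $U_2\le0$ in the limit.* All quantities in this step are limits. Let $\xi=1+\hat f_3/\hat f_1$, so that $\rho=1-\kappa+\kappa\xi$. Then (15) reads

$$(1-3\kappa)U_2-\kappa\xi U_2+4\kappa(U_2+U_4)\ge0. \tag{18}$$

Suppose that $U_2>0$. Since $\kappa>1/3$, (17) and (18) require $\xi<0$. By (17), $f$ then stays bounded along the sequence. Also $d_K<d_0$ along the sequence, so after reflection we may assume $d_K<0$. Step 2 and (C) show that $K-1$ is covered.

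Write $\tfrac12(V^0+V^1)=y^2(\alpha+\beta y+\gamma y^2)$. If $K\le3$, then $\gamma=0$, and the values at $\pm1$ give $\alpha\le0$. If $K=4$, the covered indices $0,3,4$ give
$$\alpha-\beta+\gamma\le0,\qquad-\beta/2-\gamma\le0,\qquad\alpha+\beta+\gamma\le0.$$
Adding these with weights $1,4,3$ again gives $\alpha\le0$.

Thus $0<U_2\le f_1/2$, while $U_2+U_4\le\xi f_1$. The left side of (18) is negative, a contradiction.

*Step 4: the odd part.* Step 3, (14) and (17) give $U_2=U_4=U_3+U_5=0$ in the limit. Since the limit of $U$ is non-zero, $N=5$ and $\lim U_5\ne0$. As $f_4=2U_5$, the polynomial $f$ stays away from zero. So (17) gives $\xi\ge0$, and $\lim\rho\ge1-\kappa$.

The number $C=(4\kappa+\rho-2)/(1-\kappa)$ is therefore positive and bounded. Adding $C$ times (14) to (15) gives
$$\kappa(C+4)(U_2+U_4)+C\eta^2(U_3+U_5)+\eta^2(3U_3+5U_5)\ge-O(\eta^3).$$
With (17), this implies $\lim U_5\ge0$ and $U_3+U_5=O(\eta^2)$.

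Finally, consider lying, $Y'=-Y$. The normalized advantages of the two signals are $O(\varepsilon)$, and that of signal 0 is larger by $2\varepsilon\hat f_1(\rho+o(1))>0$. If lying is not an equilibrium, the two advantages have the same sign. As in Step 1, we then let the dissatisfied signal mix with probability $O(\varepsilon)$ until it is indifferent. This changes the difference of the advantages by $O(\varepsilon^2)$, so the result is an equilibrium.

In either case there is an equilibrium with payoff $E[U(-Y)]+O(\varepsilon^2)$. This payoff is below $E[U(Y)]$, so
$$\eta^2(U_3+U_5)-\eta^3U_5\ge-O(\eta^4).$$
Hence $\lim U_5\le0$, a contradiction.

### D.3 The case $\lim\hat f_1\le0$

Scale so that $\max|\tau|=1$, and pass to the limit. Then $U(0)=f(0)=0$. Choose $r$ with $V^r\ne0$, and write $\psi=\psi_r$, $\chi=\chi_r$ and $b_n=\tau(r,n)$. We have $\psi(1)=\chi(1)=0$. We will establish four properties and show that they are incompatible.

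- **(a)** There are $0\le z<z'\le1$ with $\psi'(z)\le0$, $\psi''(z)\le0$ and $\psi'(z')\ge0$.
- **(b)** There is $0\le w<1$ with $\chi(w)\le0$ and $\chi'(w)\le0$.
- **(c)** Either $b_0\le0$ or $\chi'(1)\le0$.
- **(d)** Two consecutive $b_n$ are non-positive.

For (d), suppose that no $n$ satisfies $d_{n-1}\ge0\ge d_n$ before the limit. Then all negative $d_n$ precede all positive ones, and (13) gives $\hat f_1>0$. So (d) follows from (C).

We apply (E) in two ways. If the limit $\hat F$ is negative somewhere in $[0,1)$, then $\hat F'$ is positive somewhere in $[0,1)$, while $\hat F'(1)\le0$. Maximizing $F'$ on $[0,1]$ before the limit yields the point $z$ of (a). If the limit $\hat f$ is negative just to the right of 0, minimizing $\Phi$ on $[0,1]$ yields (b).

*Suppose that $\hat f_1<0$.* Then (b) holds. By (13), $\hat f_1+\hat f_3>0$, so $\hat d_K>\hat d_0$. After reflection, $\hat d_0<0$. This gives (c) and the point $z$.

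Before the limit, maximize $F$ on $[z,1]$. Since $F'(z)>0$, and the limit $\hat F$ is positive just below 1, the maximum is positive and interior, and its location stays away from 1. Rule (E) gives $z_1\in[z,1)$ with $\psi(z_1)\le0=\psi(1)$. The mean value theorem completes (a).

*Suppose that $\hat f_1=0$.* By (13), $\hat f_3\ge0$. After reflection, $\hat f$ is negative just to the left of 0, so the point $z$ exists. We claim that $U_1\ge0$. There are three cases.

- Let $\hat f_3>0$. Before the limit, follow $Y'=Y-h(1+Y)$ until signal 1 is indifferent. This happens at some $h>0$ with $h\to0$. The advantage of signal 0 is then lower by $2\varepsilon(\kappa\hat f_3+o(1))$, so this is an equilibrium. Its payoff is $-h(U_1+o(1))$, and hence $U_1\ge0$.
- Let $\hat f_3=0$ and $\hat f_2+\kappa\hat f_4<0$. Then $e_\pm=o(\varepsilon)$, so before the limit $\hat f_0$ is positive and of exact order $\varepsilon$. There is a root $t<0$ of $f$ with $t\to0$. Since $\hat f_1\to0$, we have $\varepsilon=o(|t|)$. The negative payoff $U(t)=O(\varepsilon)+t(U_1+o(1))$ gives $U_1\ge0$.
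- Let $\hat f_3=0$ and $\hat f_2+\kappa\hat f_4\ge0$. Then $K=4$ and $\hat f_4>-\hat f_2>0$. The signs of the $d_n$ are $(+,-,+,-,+)$, so every index is covered. This is impossible, because honesty pays zero.

Since $f(0)=f'(0)=0$, the derivative of $V^r$ at 0 equals $U_1$. Thus $\psi'(1)\ge0$ and $\chi'(1)\le0$, which give (a) and (c).

Property (b) holds unless $\hat f$ is positive just to the right of 0, that is, unless $\hat f_2=0<\hat f_3$. In that case, if $K=3$, the signs of the $d_n$ are $(-,+,-,+)$. If $K=4$, reflect so that $d_2\ge0$ before the limit; then $d_3<0<d_4$. Either way, $K-1$ and $K$ are covered, and (b) holds with $w=0$.

*The four properties are incompatible.* The polynomial $\psi$ is not constant, so (a) implies that $\psi''>0$ at some point of $(z,z')$.

Suppose first that $\psi''\ge0$ from that point on. Then $\psi>0$ on $(1,\infty)$, so $\chi>0$ on $(0,1)$. Property (b) forces $w=0$, that is, $b_{K-1},b_K\le0$. Then $\psi'''\le0$ on $[0,\infty)$, so $\psi''\le0$ beyond $z$, a contradiction.

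Otherwise $\psi''$ is non-positive, positive and negative at three successive points of $[0,\infty)$. Then $K=4$, and $\psi''=12(b_2+2b_3z+b_4z^2)$ has two distinct non-negative roots and a negative leading coefficient. So $b_2\le0<b_3$, and (d) gives $b_1\le0$.

Since $\chi''=12(b_2+2b_1w+b_0w^2)$, the function $\chi'$ on $[0,\infty)$ first decreases and then possibly increases. It never increases if $b_0\le0$. By (b) and (c), $\chi'\le0$ at both $w$ and 1, and hence throughout $[w,1]$. With $\chi(w)\le0=\chi(1)$, this forces $\chi=0$, a contradiction.

Both cases are impossible for each $N\in\{3,4,5\}$. For all sufficiently small $\eta$, the prior therefore admits no anonymous focal mechanism with $N\le5$. □
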